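\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsthm,amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\mad}{mad}
\newcommand\eps{\varepsilon}
\newcommand\E{\mathbb{E}}
\newcommand\ol{\overline}
\newcommand\hw{\widehat{w}}
\newcommand\trho{\widetilde{\rho}}

\title{Vertex Partitions of Sparse Graphs into Forests\\ with Components of Order at Most Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if $\mad(G)\le 2j-O(j^{7/8})$, then $V(G)$ can be partitioned into $j$ sets, each inducing a graph whose components have at most two vertices. The same holds for list coloring. The coefficient 2 cannot be increased, even if the parts may induce arbitrary forests. The best coefficient known before was $4/3$.

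Thus graphs with maximum average degree $m$ are $(\frac12+o(1))m$-choosable with defect 1 and clustering 2. This determines asymptotically the number of colors needed for every fixed defect $d\ge1$ and every fixed clustering $k\ge2$. It also answers asymptotically the many-part form of a question of Hendrey, Norin, and Wood whenever all parts must be forests. For the fractional relaxation we prove a sharp bound with no error term.
\end{abstract}

\section{Introduction}
An \emph{$F_k$-set} in a graph $G$ is a set of vertices that induces a forest whose trees all have order at most $k$. So the $F_1$-sets are the independent sets, and the $F_2$-sets are those inducing maximum degree at most 1. Suppose each vertex $v$ has a finite list $L(v)$ of colors. An \emph{$(L,F_2)$-coloring} gives each vertex a color from its list so that every color class is an $F_2$-set. We write $\mad(G)$ for the largest average degree of a nonempty subgraph of $G$. We determine, up to a lower order term, the bound on $\mad(G)$ that guarantees such a coloring. (Graphs are finite and simple, and parts of a partition may be empty.)

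\begin{thm}
\label{mad-thm}
Let $j$ be a positive integer. If
$$\mad(G)\le 2j-162j^{7/8},$$
then $G$ has an $(L,F_2)$-coloring whenever all lists have size at least $j$. In particular, $V(G)$ can be partitioned into $j$ $F_2$-sets.
\end{thm}

The leading term is optimal, since $K_{2j+1}$ has no partition into $j$ induced forests. So, with many parts, forcing every tree to be a vertex or an edge costs asymptotically nothing.

Theorem~\ref{mad-thm} is an analogue for $\mad$ of a result of Lov\'asz~\cite{Lov}: maximum degree less than $2j$ guarantees a partition into $j$ $F_2$-sets. To describe what was known for $\mad$, recall two terms. A coloring has \emph{defect} $d$ if each class induces maximum degree at most $d$, and has \emph{clustering} $k$ if each monochromatic component has at most $k$ vertices; see~\cite{Wood} for a survey. Havet and Sereni~\cite{HS} proved that $G$ is $j$-choosable with defect $d$ when $\mad(G)<j+\frac{jd}{j+d}$ and $j\ge2$. Kopreski and Yu~\cite{KYu} found a partition into $i$ independent sets and $j$ $F_2$-sets when $\mad(G)<i+\frac43j$. Hendrey and Wood~\cite{HW} proved that $G$ is $j$-choosable with defect $d$ when $\mad(G)<\frac{2d+2}{d+2}j$. Recently Grzesik, Kopfov\'a, Kucheriya, Li, and Prorok~\cite{GKKLP} found a partition into $j$ $F_k$-sets when $\mad(G)<\frac{2k}{k+1}j$.

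In these results the coefficient of $j$ approaches 2 only if the defect or clustering tends to infinity. For defect 1, none of them has a coefficient above $4/3$. Theorem~\ref{mad-thm} reaches 2 already with defect 1 and clustering 2. No fixed defect or clustering allows a larger coefficient; see Example~\ref{tree-ex}.

These problems belong to a framework proposed by Hendrey, Norin, and Wood~\cite{HNW}. For positive reals $a_1,\ldots,a_r$, let $g(a_1,\ldots,a_r)$ be the largest number such that each graph $G$ with smaller $\mad$ has a partition $V_1,\ldots,V_r$ in which each nonempty $V_\ell$ satisfies $\mad(G[V_\ell])<a_\ell$. They asked for $g(a,b)$. Borodin, Kostochka, and Yancey~\cite{BKY} showed that $g(4/3,4/3)=14/5$. Cranston and Yancey~\cite{CY} found $g(1,b)$ for $4/3<b<2$, by determining the exact threshold for a partition into one independent set and one $F_k$-set. Extending work of Nadara and Smulewicz~\cite{NS}, Grzesik et al.~\cite{GKKLP} proved that $g\ge\sum a_\ell$, while complete graphs give $g\le\sum\lceil a_\ell\rceil$. With many parts, these two bounds can differ by a constant factor. We show that when all parts must be forests, the upper bound is asymptotically correct.

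\begin{cor}
\label{g-cor}
Let $a_1,\ldots,a_r\in(0,2]$. If exactly $j$ of these numbers exceed 1, then
$$\sum_{\ell=1}^r\lceil a_\ell\rceil-162j^{7/8}\le g(a_1,\ldots,a_r)\le\sum_{\ell=1}^r\lceil a_\ell\rceil.$$
\end{cor}

The interval $(0,2]$ cannot be lengthened; see Example~\ref{pseudo-ex}. One step in our proof is the following fractional result, which has no error term.

\begin{thm}
\label{frac-thm}
Every graph $G$ has a random $F_2$-set that contains each vertex with probability $2/(\mad(G)+2)$.
\end{thm}

This is a weighted counterpart of the bound $2n/(d+2)$ on the largest $F_2$-set in an $n$-vertex graph of average degree $d$, due to Caro and Hansberg~\cite{CH} for integer $d$ and to Kogan~\cite{Kog} in general.

We deduce Theorem~\ref{mad-thm} from a statement about critical graphs in which list sizes may vary. A pair $(G,L)$ is \emph{critical} if $G$ has no $(L,F_2)$-coloring but each proper induced subgraph has one. We allow empty lists. For $R\subseteq V(G)$, let $e(R)$ be the number of edges of $G[R]$.

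\begin{mainthm}
Fix $\eps\in(0,1]$, and let $\lambda:=(40/\eps)^7$. For each $R\subseteq V(G)$, let
$$\rho_L(R):=\sum_{v\in R}\bigl(|L(v)|-\lambda\bigr)-(1+2\eps)e(R).$$
If $(G,L)$ is critical, then $\rho_L(V(G))\le-\lambda$.
\end{mainthm}

We call $\rho_L(R)$ the \emph{potential} of $R$, and need a little more notation. Let $\ol R$ be the complement of $R$ in the graph under discussion. For disjoint sets $R$ and $Y$, let $e(R,Y)$ count the edges between them, and let $\partial(R):=e(R,\ol R)$. Let $N(R)$ be the set of vertices in $\ol R$ with a neighbor in $R$. For a real function $f$ on vertices, let $f(R):=\sum_{v\in R}f(v)$.

A \emph{fractional orientation} $w$ assigns to each edge $uv$ two nonnegative numbers $w(u,v)$ and $w(v,u)$ with sum 1. We write $w(Y,R)$ for the sum of $w(v,u)$ over all adjacent pairs with $v\in Y$ and $u\in R$. We use the fractional form of Hakimi's theorem~\cite{Hak}, a standard consequence of the max-flow min-cut theorem.

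\begin{lem}
\label{hakimi-lem}
If $b:V(G)\to\mathbb{R}$ satisfies $e(R)\le b(R)$ for all $R\subseteq V(G)$, then $G$ has a fractional orientation $w$ with $\sum_{u\in N(v)}w(v,u)\le b(v)$ for every vertex $v$.
\end{lem}

\begin{prop}
Theorem~\ref{mad-thm} and Corollary~\ref{g-cor} follow from the Main Theorem.
\end{prop}
\begin{proof}
Let $G$ be a nonempty graph as in Theorem~\ref{mad-thm}, with lists of size at least $j$. Since $\mad(G)\ge0$, we have $j^{1/8}\ge81$. So we may take $\eps:=40j^{-1/8}$, which gives $\lambda=j^{7/8}$ and $2\eps j=80\lambda$. Each $R\subseteq V(G)$ satisfies
$$(1+2\eps)e(R)\le(1+2\eps)(j-81\lambda)|R|\le(j-\lambda)|R|.$$
Hence $\rho_L(R)\ge0$. So no induced subgraph is critical, and $G$ has an $(L,F_2)$-coloring.

For Corollary~\ref{g-cor}, let $i:=r-j$, so that $\sum\lceil a_\ell\rceil=i+2j$. The graph $K_{i+2j+1}$ gives the upper bound. Now suppose that $\mad(G)<i+2j-162j^{7/8}$. Every graph with an edge has an independent set whose deletion lowers $\mad$ by at least 1~\cite{NS}. We delete $i$ such sets in turn. If one of these steps begins with an edgeless graph, then we take all of it as the next set and are done. Otherwise, what remains is nonempty and has $\mad$ less than $2j-162j^{7/8}$. So $j\ge1$, and Theorem~\ref{mad-thm} partitions it into $j$ sets, each inducing $\mad$ at most 1.
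\end{proof}

The rest of the introduction gives sharpness examples and an outline of the argument. In Section~\ref{start-sec} we study a smallest counterexample to the Main Theorem. In Section~\ref{frac-sec} we prove Theorem~\ref{frac-thm}, and in Section~\ref{finish-sec} we show that no counterexample exists.

\subsection{Sharpness Examples}
Theorem~\ref{frac-thm} is sharp for each even value $m$ of $\mad$. Indeed, $K_{m+2}$ minus a perfect matching is $m$-regular, and its $F_2$-sets have size at most 2. Our first example for Theorem~\ref{mad-thm} is standard; see~\cite{Wood}.

\begin{example}
\label{tree-ex}
Let $T_{0,d}:=K_1$. For $j\ge1$, form $T_{j,d}$ from $d+1$ disjoint copies of $T_{j-1,d}$ by adding a dominating vertex. In a coloring with defect $d$, some copy avoids the color of that vertex. So, by induction, $T_{j,d}$ has no $j$-coloring with defect $d$. We can also form $T_{j,d}$ from a complete $(d+1)$-ary tree with $j+1$ levels by joining each vertex to its ancestors. Thus $\mad(T_{j,d})<2j$.

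The graph $T_{j,1}$ has $n:=2^{j+1}-1$ vertices and $(j-1)n+j+1$ edges. The union of all densest vertex sets of a graph is again densest, and here, by symmetry, it is a union of levels. Any $j$ or fewer levels induce average degree at most $2j-2$. Hence $\mad(T_{j,1})=2j-2+2(j+1)/n$.
\end{example}

So the error term in Theorem~\ref{mad-thm} must be at least $2-o(1)$. We have not determined its true order, nor optimized our bound, which beats $4j/3$ only for very large $j$. In view of Theorem~\ref{frac-thm}, we ask whether $\mad(G)\le2j-2$ always suffices. The case $j=4$ would imply the theorem of Cushing and Kierstead~\cite{CK} that planar graphs are 4-choosable with defect 1.

The next example shows that Corollary~\ref{g-cor} fails as soon as the parts may contain cycles.

\begin{example}
\label{pseudo-ex}
Fix $a$ with $2<a<8/3$. We build graphs $G_j$ with $\mad(G_j)\le2.9j+1$ that have no partition into $j$ sets each inducing $\mad$ less than $a$. Let $G_0:=K_1$. For $j\ge1$, let $p:=\lceil j/2\rceil$ and $q:=3j+1-p$. For each $j$-subset $W$ of $V(G_{j-1})$, add many disjoint copies of $K_q$. In each copy, call $p$ vertices \emph{special} and join them to all of $W$. The result is $G_j$.

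Consider any $n$ vertices of one copy. Twice the number of edges among them or from them to $W$, divided by $n$, is at most $n-1+2j\min\{1,p/n\}$. This expression is largest at $n=p$ or $n=q$, and in both cases is at most $2.9j+1$. The bound on $\mad(G_j)$ follows by induction.

Suppose $G_j$ has a partition as above. By induction all parts meet $G_{j-1}$, so some $W$ has one vertex in each part. Counting special vertices twice, each copy attached to $W$ has size $3j+1$. So some part contains, from that copy, two special vertices, or one special vertex and two others, or four others. These 2, 3, or 4 vertices, together with the vertex of $W$ in that part, span 3, 4, or 6 edges, respectively. The same part occurs for many copies. So it has a subgraph with average degree at least $8/3-o(1)$, which exceeds $a$ when there are enough copies.
\end{example}

\subsection{Potentials and Orientations: A Brief Outline}
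We use the potential method, as in~\cite{KY,CY}. Coloring one end of an edge removes at most one color from the list of the other end, but $\rho_L$ charges $1+2\eps$ for the edge. In a smallest counterexample this surplus yields a Gap Lemma, which says that the potential of a set grows linearly with its edge boundary. The constant $\lambda$ serves a different purpose. It forces the vertices whose lists contain any given color to induce a graph of large minimum degree.

We then need just one reducible configuration. This is an $F_2$-set $S$ that we can color with a single color, while deleting that color from the lists of its neighbors, without making any potential too small. We track potentials with a fractional orientation, as is done for $\mad$ in~\cite{NS,GKKLP}. The set $S$ plays the role of a kernel in the list coloring argument of Bondy, Boppana, and Siegel (see~\cite{AT}), but its neighbors need to send weight to $S$ only on average.

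A Kempe swap argument gives a random set $S$ with the right average. To pass from this average to all potentials at once, we confine $S$ to a region that has small boundary and is not split by any small cut.

\section{Beginning the Proof of the Main Theorem}
\label{start-sec}
Fix $\eps$, and suppose the Main Theorem fails. Choose a critical pair $(G,L)$ with $\rho_L(V(G))>-\lambda$ and with as few vertices as possible. We write $V$ for $V(G)$ and $\rho$ for $\rho_L$. The inequality $\rho(V)>-\lambda$ implies that some list is nonempty.

\begin{lem}
\label{small-lem}
Let $G'$ be a graph with fewer vertices than $G$, and with lists $L'$. If $\rho_{L'}(Y)>-\lambda$ for every nonempty $Y\subseteq V(G')$, then $G'$ has an $(L',F_2)$-coloring.
\end{lem}
\begin{proof}
Otherwise some induced subgraph of $G'$ is critical, and it is a smaller counterexample.
\end{proof}

For each $R\subseteq V$, let $\trho(R):=\rho(R)-\eps\partial(R)$.

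\begin{lem}[Gap Lemma]
If $\emptyset\ne R\subsetneq V$, then $\trho(R)>0$.
\end{lem}
\begin{proof}
Choose a nonempty $R\subsetneq V$ minimizing $\trho(R)$, and suppose that $\trho(R)\le0$. By criticality, $G[R]$ has an $(L,F_2)$-coloring. For each $v\in\ol R$, form $L'(v)$ from $L(v)$ by deleting the colors on the neighbors of $v$ in $R$. Let $Y\subseteq\ol R$ be nonempty. Since $\partial(R\cup Y)\ge\partial(R)-e(R,Y)$, we have
\begin{align*}
\rho_{L'}(Y)&\ge\rho(Y)-e(R,Y)\\
&=\rho(R\cup Y)-\rho(R)+2\eps\,e(R,Y)\\
&\ge\trho(R\cup Y)-\trho(R).
\end{align*}
If $R\cup Y\ne V$, then this is nonnegative by the choice of $R$. If $R\cup Y=V$, then it is at least $\rho(V)>-\lambda$. So Lemma~\ref{small-lem} gives an $(L',F_2)$-coloring of $G-R$. No edge from $R$ to $\ol R$ is monochromatic, so the two colorings combine to color $G$, a contradiction.
\end{proof}

Given a fractional orientation $w$, let $\hw(v,u):=w(v,u)+\eps$ for each adjacent pair $(v,u)$. Thus $\hw(Y,\ol Y)=w(Y,\ol Y)+\eps\partial(Y)$.

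\begin{lem}
\label{orient-lem}
$G$ has a fractional orientation $w$ such that $\hw(Y,\ol Y)<\rho(Y)+\lambda$ for all $Y\subseteq V$.
\end{lem}
\begin{proof}
Let $\lambda':=\max\{0,-\rho(V)\}$, so $\lambda'<\lambda$. Let $b(v):=|L(v)|-\lambda-\eps d(v)$ for each vertex $v$, and then increase $b(v_0)$ by $\lambda'$ for one vertex $v_0$. The degrees of the vertices in a set $R$ sum to $2e(R)+\partial(R)$. So $b(R)-e(R)$ equals $\trho(R)+\lambda'$ if $v_0\in R$, and equals $\trho(R)$ otherwise. This is always nonnegative, by the Gap Lemma and the choice of $\lambda'$.

Take $w$ from Lemma~\ref{hakimi-lem}. Summing its inequality over $Y$ gives $e(Y)+w(Y,\ol Y)\le b(Y)$. Hence $\hw(Y,\ol Y)\le\trho(Y)+\lambda'+\eps\partial(Y)=\rho(Y)+\lambda'$.
\end{proof}

\begin{defn}
Let $H$ be a graph with a fractional orientation $w$. A nonempty $F_2$-set $S$ in $H$ is \emph{absorbing} if
$$|Y\cap N_H(S)|\le\hw(Y,V(H)\setminus Y)\qquad\mbox{for all }Y\subseteq V(H)\setminus S.$$
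\end{defn}

Fix a color $c$ that appears in some list. Let $G_c$ be the subgraph induced by the vertices whose lists contain $c$, with the fractional orientation inherited from Lemma~\ref{orient-lem}.

\begin{lem}
\label{reduce-lem}
The graph $G_c$ has minimum degree greater than $\lambda$, and it has no absorbing set.
\end{lem}
\begin{proof}
Let $S$ be a nonempty $F_2$-set in $G_c$. Form lists $L'$ on $G-S$ by deleting $c$ from the list of each vertex in $N_{G_c}(S)$. Any $(L',F_2)$-coloring of $G-S$ would extend to $G$, by using $c$ on $S$. So, by Lemma~\ref{small-lem}, some nonempty $Y\subseteq V\setminus S$ has $\rho_{L'}(Y)\le-\lambda$. That is,
\begin{equation}
\label{bad-eq}
|Y\cap N_{G_c}(S)|\ge\rho(Y)+\lambda.
\end{equation}
The Gap Lemma gives $\rho(Y)>0$. Taking $S$ to be a single vertex now proves the first statement. By Lemma~\ref{orient-lem}, the right side of~\eqref{bad-eq} exceeds $\hw(Y,\ol Y)$, which is at least $\hw(Y\cap V(G_c),V(G_c)\setminus Y)$. So the set $Y\cap V(G_c)$ shows that $S$ is not absorbing.
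\end{proof}

It remains to prove that every fractionally oriented graph with minimum degree at least $\lambda$ has an absorbing set. Lists play no further role.

\section{The Fractional Problem}
\label{frac-sec}
The next lemma implies Theorem~\ref{frac-thm}. To see this, apply Lemma~\ref{hakimi-lem} with $b(v):=\mad(G)/2$, and let $y_v:=2/(\mad(G)+2)$ for all $v$.

\begin{lem}
\label{frac-lem}
Let $H$ be a graph with a fractional orientation $w$. Suppose the nonnegative numbers $y_v$ satisfy
$$y_v+\sum_{u\in N(v)}w(v,u)y_u\le1\qquad\mbox{for all }v\in V(H).$$
Then $H$ has a random $F_2$-set $S$ with $\Pr[v\in S]=y_v$ for all $v$.
\end{lem}
\begin{proof}
Let $P$ be the convex hull of the indicator vectors of the $F_2$-sets, and suppose that $y\notin P$. Single vertices are $F_2$-sets, as are all subsets of $F_2$-sets. So $P$ is defined by nonnegativity and finitely many inequalities $h\cdot z\le1$ with $h\ge0$. Let $\theta$ be the largest number such that $z:=\theta y$ lies in $P$. Then $0<\theta<1$, and one of these vectors $h$ has $h\cdot z=1$.

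Delete all vertices $v$ with $h(v)=0$. The hypothesis on $y$ still holds, $z$ is still the vector of marginals of a random $F_2$-set, and still $h\cdot z=1$. So we assume that $h$ is positive. Among all distributions on $F_2$-sets with marginals $z$, choose one minimizing $\E[e(S)]$. Every $F_2$-set $S$ has $h(S)\le1$, and $\E[h(S)]=1$. So $h(S)=1$ for each $S$ in the support.

Fix $S$ and $S'$ in the support, and let $p(S,S')$ be the number of adjacent ordered pairs in $S\times S'$. We will prove that
\begin{equation}
\label{pair-eq}
p(S,S')\ge|S\triangle S'|.
\end{equation}
This suffices. Indeed, if we sample $S$ and $S'$ independently, then
$$\E[p(S,S')]=2\sum_vz_v\sum_{u\in N(v)}w(v,u)z_u\le2\sum_vz_v(\theta-z_v)<2\sum_vz_v(1-z_v)=\E|S\triangle S'|,$$
which contradicts~\eqref{pair-eq}.

For $A\subseteq S\triangle S'$, let $\sigma(A):=h(A\cap S)-h(A\cap S')$. To \emph{swap} $A$ is to replace $S$ and $S'$ by $S\triangle A$ and $S'\triangle A$. Call $A$ \emph{swappable} if both new sets are $F_2$-sets. Each swappable set $A$ has the following two properties.
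\begin{itemize}
\item[(S1)] $\sigma(A)=0$.
\item[(S2)] Swapping $A$ does not decrease $e(S)+e(S')$.
\end{itemize}
Property (S1) holds because the new sets have weights $1-\sigma(A)$ and $1+\sigma(A)$, and both are at most 1. Property (S2) holds because moving a small, equal amount of probability from each old set to the corresponding new set preserves the marginals.

Let $B$ be the bipartite graph on $S\triangle S'$ formed by all edges between $S\setminus S'$ and $S'\setminus S$. Each edge of $B$ contributes 1 to $p(S,S')$, as does each edge from $S\triangle S'$ to $S\cap S'$. So if~\eqref{pair-eq} fails, then some component $T$ of $B$ is a tree with no edge to $S\cap S'$.

Each vertex of $T$ lies in exactly one of $S$ and $S'$, and has at most one neighbor in that set. If this neighbor exists, call it the \emph{partner} of the vertex. Every edge of $H[S\cup S']$ with an end in $T$ either is an edge of $T$ or joins partners. So swapping a set $A\subseteq V(T)$ turns the edges of $T$ leaving $A$ into partner edges, breaks the partner edges leaving $A$, and changes no other partnerships. In particular, $V(T)$ is swappable. By (S2), all partners of vertices of $T$ lie in $T$. By (S1), $\sigma(V(T))=0$.

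Call an edge $f$ of $T$ \emph{balanced} if $\sigma$ vanishes on one component of $T-f$, and hence on both. Each vertex $v$ of $T$ is incident with an unbalanced edge. Otherwise $\sigma$ would vanish on each component of $T-v$, so also on $\{v\}$, although $h(v)>0$.

Now each vertex of $T$ selects an incident edge of $T$. A vertex with a partner selects the first edge on the path in $T$ to its partner. A vertex with no partner selects an unbalanced edge. Since $T$ has more vertices than edges, some edge $uv$ is selected by both ends.

Let $A$ be the vertex set of the component of $T-uv$ containing $u$. If $u$ has a partner, then it is outside $A$; if $v$ has a partner, then it is inside $A$. So swapping $A$ makes $u$ and $v$ partners, separates them from any former partners, and creates no other partner edge. Thus $A$ is swappable. By (S1), the edge $uv$ is balanced, so both $u$ and $v$ had partners. But now the swap breaks at least two partner edges and creates only one, which contradicts (S2). This proves~\eqref{pair-eq}.
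\end{proof}

\section{Completing the Proof}
\label{finish-sec}
\subsection{A Region with No Sparse Cut}
Repeatedly splitting a graph along sparse cuts is a familiar way to find well-linked sets; see~\cite{CKS}. It typically loses a logarithmic factor, which we cannot afford. We need only one region, and we avoid this loss by always using a smallest cut.

\begin{lem}
\label{core-lem}
Let $H$ be a connected graph, and let $\nu:V(H)\to(0,\infty)$. There is a nonempty set $X\subseteq V(H)$, and a weight $\beta(f)>0$ for each edge $f$ leaving $X$, with the following properties. The weights sum to at most 2, and $\partial(X)\le2\nu(X)$. Further, each $Y\subseteq V(H)$ satisfies at least one of these conditions.
\begin{itemize}
\item[(i)] $\nu(X\setminus Y)\le\partial(Y)$.
\item[(ii)] For some $Z\supseteq X$ we have $\nu(Y\cap Z)\le\partial(Y)$, and $\beta(f)\partial(Y)\ge1$ for every edge $f$ from $X$ to $\ol Z$.
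\end{itemize}
\end{lem}
\begin{proof}
Say that $Y$ \emph{splits} a set $Z$ if $\partial(Y)<\min\{\nu(Z\cap Y),\nu(Z\setminus Y)\}$. Here $\partial$ is always computed in the whole graph $H$. We construct sets $V(H)=X_0\supsetneq X_1\supsetneq\cdots$ such that the edges leaving each $X_i$ have weights with sum at most 2.

Suppose that some set splits $X_i$. Choose such a set $Y_i$ minimizing $c_i:=\partial(Y_i)$. Since $H$ is connected, $c_i\ge1$. Give weight $1/c_i$ to each edge between the nonempty sets $X_i\cap Y_i$ and $X_i\setminus Y_i$. These new weights sum to at most 1. One of the two sets is incident with at most half of the weight on the edges leaving $X_i$; call it $X_{i+1}$. The edges leaving $X_{i+1}$ have total weight at most $2/2+1$, as required.

The process stops at a set $X:=X_r$ that no set splits. A set that splits $X_{i+1}$ also splits $X_i$, so $c_0\le c_1\le\cdots\le c_{r-1}$. If $r=0$, then $\partial(X)=0$. Otherwise each weight is at least $1/c_{r-1}$, so $\partial(X)\le2c_{r-1}<2\nu(X)$.

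Given $Y$, let $q$ be the least index with $c_q>\partial(Y)$, or let $q:=r$ if there is none. Let $Z:=X_q$. Now $Y$ does not split $Z$. If $\nu(Z\setminus Y)\le\partial(Y)$, then (i) holds. Otherwise $\nu(Z\cap Y)\le\partial(Y)$. Each edge from $X$ to $\ol Z$ has weight $1/c_i$ for some $i<q$, and $c_i\le\partial(Y)$. So (ii) holds.
\end{proof}

\subsection{Finding an Absorbing Set}
\begin{lem}
\label{absorb-lem}
Let $H$ be a nonempty graph with a fractional orientation $w$. If $H$ has minimum degree at least $\lambda$, then $H$ has an absorbing set.
\end{lem}

We first choose a target probability $x_v$ for each vertex. (This step resembles choosing an optimal strategy in a tournament game~\cite{FR}.) Next we pass to a region $X$ given by Lemma~\ref{core-lem}. Finally, we apply Lemma~\ref{frac-lem} to a sparse random sample of $X$. The sample ensures that the weight sent to our $F_2$-set is not concentrated on a small part of $X$.

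\begin{proof}
A set that is absorbing in a component of $H$ is absorbing in $H$, so we assume that $H$ is connected. Let
$$\delta:=\eps/40,\qquad t:=\delta^{-3},\qquad K:=\delta^{-5},\qquad\xi:=\delta^6.$$
Note that $\delta\le1/40$ and $\lambda=\delta^{-7}$, and that $\hw(v,u)\le2$ for each adjacent pair.

\medskip
\textbf{Step 1: Choosing the targets and the region.}
For $x\in[0,\xi]^{V(H)}$, let $s_v:=\sum_{u\in N(v)}w(v,u)x_u$. Consider the continuous map that replaces each $x_v$ by the point of $[0,\xi]$ nearest to $x_v+1-s_v$. By Brouwer's theorem it has a fixed point $x$. For this point, $s_v>1$ implies $x_v=0$, and $s_v<1$ implies $x_v=\xi$. Let
$$\mu(v):=\sum_{u\in N(v)}(x_u+x_v).$$
If $s_v\ge1$, then $\mu(v)\ge s_v\ge1$. If $s_v<1$, then $\mu(v)\ge\xi\lambda=1/\delta$. So every vertex $v$ satisfies
\begin{equation}
\label{mu-eq}
\mu(v)\ge1\qquad\mbox{and}\qquad s_v\ge1-\delta\mu(v).
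\end{equation}

Apply Lemma~\ref{core-lem} with $\nu:=K\mu$ to get $X$ and $\beta$, and let $M:=\mu(X)$. Then
\begin{equation}
\label{X-eq}
|X|\le M\qquad\mbox{and}\qquad\xi\,\partial(X)\le2\xi KM=2\delta M.
\end{equation}
For $u\in X$, let $\beta(u)$ be the total weight of the edges from $u$ to $\ol X$. So $\beta(X)\le2$.

Let $D$ be the set of ordered pairs $(v,u)$ of adjacent vertices in $X$. We will need three estimates:
\begin{gather}
\sum_{(v,u)\in D}w(v,u)x_u\ge\sum_{v\in X}s_v-\xi\,\partial(X)\ge|X|-3\delta M,\label{est1}\\
\frac M2-2\delta M\le\sum_{(v,u)\in D}x_u\le\frac M2,\label{est2}\\
\sum_{(v,u)\in D}x_u\beta(u)\le\xi|X|\beta(X)\le2\delta^6M.\label{est3}
\end{gather}
Estimates~\eqref{est1} and~\eqref{est3} follow from~\eqref{mu-eq} and~\eqref{X-eq}. For~\eqref{est2}, note that $M$ equals $2\sum_Dx_u$ plus a contribution in $[0,2\xi]$ from each edge leaving $X$.

\medskip
\textbf{Step 2: Sampling.}
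Form $Q\subseteq X$ by including each $u\in X$ independently with probability $tx_u$, which is at most $\delta^3$. A pair $(v,u)\in D$ is \emph{good} if $u\in Q$ and the following three conditions hold.
\begin{itemize}
\item[(G1)] $w(\{u\},Q)\le(1+\delta)t$.
\item[(G2)] $|N(v)\cap Q|\le3t\mu(v)$.
\item[(G3)] $\beta(Q)\le\delta$.
\end{itemize}
Fix $(v,u)\in D$ with $x_u>0$, so $s_u\le1$, and condition on the event $u\in Q$.

The variable $w(\{u\},Q)$ has mean and variance at most $t$. By Chebyshev's inequality, (G1) fails with probability at most $1/(\delta^2t)=\delta$. The variable $|N(v)\cap Q|-1$ has mean and variance at most $t\mu(v)$, and it exceeds $2t\mu(v)$ if (G2) fails. So (G2) fails with probability at most $1/(t\mu(v))\le\delta^3$. The mean of $\beta(Q)$ is at most $\beta(u)+2\delta^3$. By Markov's inequality, (G3) fails with probability at most $\beta(u)/\delta+2\delta^2$. Removing the conditioning, we get
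$$\Pr[(v,u)\mbox{ is good}]\ge tx_u\bigl(1-2\delta-\beta(u)/\delta\bigr).$$
This also holds when $x_u=0$.

\medskip
\textbf{Step 3: Choosing the set.}
Given $Q$, let $Q'$ be the set of vertices $u\in Q$ that satisfy (G1). Since $1+(1+\delta)t\le(1+2\delta)t$, we can apply Lemma~\ref{frac-lem} to $H[Q']$ with every $y_u$ equal to $1/((1+2\delta)t)$. Let $S\subseteq Q'$ be the resulting random $F_2$-set. Over both random choices, each $u\in X$ has $\Pr[u\in S]\le x_u$, and each $(v,u)\in D$ has
$$\Pr[(v,u)\mbox{ is good and }u\in S]\ge x_u\bigl(1-4\delta-\beta(u)/\delta\bigr).$$

Let $\Gamma$ be the sum of $\hw(v,u)$ over all good pairs $(v,u)$ with $u\in S$. By \eqref{est1}--\eqref{est3}, and since $\eps=40\delta\le1$,
\begin{align*}
\E[\Gamma]&\ge\sum_{(v,u)\in D}\bigl(w(v,u)+\eps\bigr)x_u-2\sum_{(v,u)\in D}x_u\bigl(4\delta+\beta(u)/\delta\bigr)\\
&\ge\bigl(|X|-3\delta M\bigr)+\bigl(20\delta M-2\delta M\bigr)-4\delta M-4\delta^5M\\
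&\ge|X|+10\delta M.
\end{align*}
On the other hand, $|N(S)|\le|X|+e(S,\ol X)$. So~\eqref{X-eq} gives
$$(1+\delta)\,\E|N(S)|\le(1+\delta)\bigl(|X|+2\delta M\bigr)\le|X|+4\delta M.$$
Hence we can fix an outcome in which
\begin{equation}
\label{gamma-eq}
\Gamma>(1+\delta)|N(S)|.
\end{equation}
In particular $\Gamma>0$. So $S$ is nonempty and some pair is good. By (G3), we have $\beta(S)\le\delta$.

\medskip
\textbf{Step 4: Checking all cuts.}
Suppose that $S$ is not absorbing, and choose $Y\subseteq V(H)\setminus S$ with $\hw(Y,\ol Y)<|Y\cap N(S)|$. Since $\hw(Y,\ol Y)\ge\eps\partial(Y)$, we have
\begin{equation}
\label{cut-eq}
\eps\partial(Y)<|Y\cap N(S)|.
\end{equation}
We consider the two outcomes of Lemma~\ref{core-lem}.

\emph{Case (i).} Now $\mu(X\setminus Y)\le\partial(Y)/K\le|N(S)|/(\eps K)$. By (G2), the good pairs $(v,u)$ with $v\notin Y$ contribute to $\Gamma$ at most
$$2\cdot3t\mu(X\setminus Y)\le\frac{6t}{\eps K}|N(S)|\le\delta|N(S)|.$$
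Every other pair $(v,u)$ counted by $\Gamma$ has $v\in Y$ and $u\in S\subseteq\ol Y$. So~\eqref{gamma-eq} gives $\hw(Y,\ol Y)\ge\Gamma-\delta|N(S)|>|N(S)|$, which contradicts the choice of $Y$.

\emph{Case (ii).} Take $Z$ as in Lemma~\ref{core-lem}. By~\eqref{mu-eq}, we have $|Y\cap Z|\le\mu(Y\cap Z)\le\partial(Y)/K$. Each vertex of $N(S)\setminus Z$ is an end of an edge $f$ from $S$ to $\ol Z$, and each such edge has $\beta(f)\partial(Y)\ge1$. So $|N(S)\setminus Z|\le\beta(S)\partial(Y)\le\delta\partial(Y)$. Thus
$$|Y\cap N(S)|\le(1/K+\delta)\partial(Y)\le\eps\partial(Y),$$
which contradicts~\eqref{cut-eq}.
\end{proof}

Applying Lemma~\ref{absorb-lem} to $G_c$ contradicts Lemma~\ref{reduce-lem}. This proves the Main Theorem.

\end{document}
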